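\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tld}{\widetilde}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B_{1,\alpha}}
\newcommand{\bx}{\mathbf x}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dto}{\overset{D}{\longrightarrow}}
\newcommand{\pto}{\overset{P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Functional Limit Theorem for\\
Empirical Codegree Processes in Sampled Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

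\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Daniel and
Mukherjee for the empirical distribution of normalized codegrees under
independent vertex sampling. The assumptions, the limit and both smoothness
thresholds are those of the original theorem. Replacing the test function by
its tangent lines turns the process into a combination of weighted star
counts, and one second-moment computation reduces these to a sum of independent
variables. The same computation, applied to the terms of a cosine series, gives
convergence uniformly over H\"older balls. The proof needs no biclique counts,
Stein's method, exponential inequalities or entropy bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

A network is often known only through the subgraph induced by a random set of
its vertices, and one would like to know how far the summaries of that subgraph
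lie from those of the whole. For the degree distribution the question goes back
at least to \citet{Frank80}, and \citet{ZKS15} treat it as an inverse problem.
It differs from a classical sampling problem because the sample determines both
which vertices are seen and what their degrees appear to be.

\citet{DM26} recently answered this question at the level of fluctuations, for
degrees and more generally for $r$-codegrees, the numbers of common neighbors
of $r$ vertices. Let $\nu_n$ be the distribution of the normalized
$r$-codegrees in a network on $n$ vertices, and let $\tld\nu_n$ be its analogue
after each vertex is kept with probability $p_n$. Their main theorem states
that
\begin{equation}\label{eq:T}
  T_n(f):=\sqrt{np_n}\,\bigl(\tld\nu_n(f)-\nu_n(f)\bigr)
\end{equation}
converges to a Gaussian process indexed by smooth functions $f$. In this paper
we prove that theorem in full (Theorem~\ref{thm:main}) by a shorter and more
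elementary argument.

The original proof proceeds through moments. These are compared with biclique
counts, whose joint normality is obtained by Stein's method and a combinatorial
analysis of overlapping bicliques. Polynomial approximation, supported by
variance and bias bounds, then reaches general test functions. Tightness is
proved separately, through a Hamming-distance estimate, a Lipschitz extension,
a bounded-differences inequality and chaining. We instead linearize $T_n(f)$
directly. Only stars then appear, and only their first two moments are needed.

Our tools are classical. Lemma~\ref{lem:projection} is an instance of the
projection method of \citet{Hoeffding48} and \citet{Hajek68}. Under vertex
sampling, \citet{BDM22} express the order of the variance of a motif count
through local counts, which correspond to our partial averages $h_A$, and
\citet{Janson26} expands the edge count in centered inclusion variables.
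Projections are also the basis of the limit theorems of \citet{DDS21} and
\citet{LL26} for degree distributions of graphon models, where the randomness
lies in the graph itself. Our tightness argument rests on Bernstein's proof
that H\"older functions of order above $1/2$ have absolutely convergent Fourier
series \citep[Section~I.6]{Katznelson04}. Passing from second moments to a
whole class of smooth functions by Hilbert space methods is a familiar device;
see \citet{Marcus85} for empirical processes and \citet{Shcherbina11} for
random matrices.

\subsection{Asymptotic notation}

We write $A\lesssim B$ if $A\le CB$ for all large $n$, where $C$ depends only
on the parameters $r,M,M_0,\alpha$ introduced below. Neither $C$ nor the
threshold for $n$ depends on a test function. We write $A\asymp B$ if
$A\lesssim B\lesssim A$, and $o_P(1)$ for a term tending to zero in
probability. An integral with no stated domain is over a unit cube.

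\subsection{Setup and sampling design}

Fix $r\ge1$. The parent network $G_n$ has vertex set $[n]$ and deterministic
edge weights $G_n(i,j)$. Its edge density, assumed positive, its codegrees and
its codegree measure are
\[
  q_n:=\frac1{n^2}\sum_{i,j}G_n(i,j),\qquad
  d_S:=\sum_{j}\prod_{i\in S}G_n(i,j),\qquad
  \nu_n:=\binom nr^{-1}\sum_{|S|=r}\delta_{d_S/(nq_n^r)}.
\]
Let $X_1,\dots,X_n$ be independent $\operatorname{Ber}(p_n)$ variables, with
$0<p_n<1$. The sample is $\tld V_n:=\{i:X_i=1\}$, of size $N_n$ and expected
size $\lambda_n:=np_n$. Put
\begin{gather*}
  \tld q_n:=\frac1{N_n^2}\sum_{i,j\in\tld V_n}G_n(i,j),\qquad
  \tld d_S:=\sum_{j\in\tld V_n}\prod_{i\in S}G_n(i,j),\\
  \tld\nu_n:=\binom{N_n}r^{-1}\sum_{S\subseteq\tld V_n,\ |S|=r}
  \delta_{\tld d_S/(N_n\tld q_n^r)}.
\end{gather*}
By convention $\tld q_n=0$ if $N_n=0$, and $\tld\nu_n$ is the point mass at $0$
if $N_n<r$ or $\tld q_n=0$.

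We identify a function on $[n]^k$ with the corresponding step function on
$[0,1]^k$, so that integrals are averages. In particular $W_n:=G_n/q_n$ is a
kernel on $[0,1]^2$ with $\int W_n=1$. The set of $k$-tuples with distinct
entries is denoted by $[n]_k$. For a kernel $V$ and $\bx\in[0,1]^t$, let
\[
  K_V^{(t)}(\bx;y):=\prod_{b=1}^tV(x_b,y),\qquad
  D_V^{(t)}(\bx):=\int K_V^{(t)}(\bx;y)\,dy.
\]
Thus $D_{W_n}^{(t)}(s)=d_S/(nq_n^t)$ when $s\in[n]_t$ lists the set $S$. The
cut norm of $F\in L^1([0,1]^t\times[0,1])$ is
$\|F\|_{\square,t}:=\sup_{A,B}|\int_{A\times B}F|$, over measurable
$A\subseteq[0,1]^t$ and $B\subseteq[0,1]$. For bounded $g$,
\begin{equation}\label{eq:cut}
  \Bigl\|\int g(\bx)F(\bx;\cdot)\,d\bx\Bigr\|_1
  \le4\|g\|_\infty\|F\|_{\square,t}.
\end{equation}
Indeed, if $g$ is an indicator, splitting $[0,1]$ by the sign of the inner
integral gives the bound $2\|F\|_{\square,t}$. In general, the positive and
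negative parts of $g/\|g\|_\infty$ are averages of indicators.

\subsection{Assumptions}

We work under the five assumptions of \citet{DM26}.
\begin{enumerate}
\item[(A1)] $0\le G_n(i,j)=G_n(j,i)\le1$ and $G_n(i,i)=0$.
\item[(A2)] For some symmetric, nonnegative, integrable $W$ and some labeling
of the vertices, $\|K_{W_n}^{(t)}-K_W^{(t)}\|_{\square,t}\to0$ for
$1\le t\le r$.
\item[(A3)] $M_0:=\sup_n\max_{1\le t\le r}\max_{s\in[n]_t}D_{W_n}^{(t)}(s)
<M<\infty$.
\item[(A4)] $p_n\to p_\infty\in[0,1)$.
\item[(A5)] $\lambda_n\to\infty$ and
$\gamma_*:=\limsup_n\log(1/q_n)/\log\lambda_n<1/(2r)$. The last condition says
that $\alpha_*:=r\gamma_*/(1-r\gamma_*)$ lies in $[0,1)$.
\end{enumerate}
Labels do not affect the law of $T_n$, so we use those in (A2). Let $\iota_n$
be the indicator of $[n]_r$, and abbreviate
\begin{align*}
  K_n&:=K_{W_n}^{(r)},& D_n&:=\iota_nD_{W_n}^{(r)},&
  \theta_n&:=1+2r\bigl(D_{W_n}^{(1)}-1\bigr),\\
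  K_\infty&:=K_W^{(r)},& D_\infty&:=D_W^{(r)},&
  \theta_\infty&:=1+2r\bigl(D_W^{(1)}-1\bigr).
\end{align*}
By (A2) and \eqref{eq:cut} with $g=1$, we have $D_{W_n}^{(t)}\to D_W^{(t)}$ in
$L^1$. Since $\int\iota_n\to1$, it follows that
\begin{equation}\label{eq:L1}
  \iota_n\to1,\qquad D_n\to D_\infty,\qquad\theta_n\to\theta_\infty
  \qquad\text{in }L^1.
\end{equation}
By (A3), $D_n$ and $D_{W_n}^{(1)}$ take values in $[0,M_0]$, and hence so do
$D_\infty$ and $D_W^{(1)}$ almost everywhere. Finally, $\alpha>\alpha_*$ is
equivalent to $\alpha>r\gamma_*(1+\alpha)$, so (A5) gives
\begin{equation}\label{eq:rate}
  \lambda_n^{\alpha}q_n^{r(1+\alpha)}\longrightarrow\infty,
  \qquad\alpha_*<\alpha\le1.
\end{equation}
As $q_n\le1$, this implies
\begin{equation}\label{eq:delta}
  \delta_n:=(\lambda_nq_n^r)^{-1/2}\longrightarrow0,\qquad
  \lambda_nq_n\longrightarrow\infty.
\end{equation}

\subsection{Distributional results}

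Test functions are defined on $[0,M]$, and are extended by $f(x):=f(M)$ for
$x>M$ when used in \eqref{eq:T}. Let
$\|f\|_{C^1}:=\|f\|_\infty+\|f'\|_\infty$. For $0<\alpha\le1$, let $\cB$ be the
unit ball of $C^{1,\alpha}([0,M])$ for the norm
\[
  \|f\|_{C^1}+\sup_{x\ne y}\frac{|f'(x)-f'(y)|}{|x-y|^\alpha}.
\]
The influence function of $f\in C^1([0,M])$ is
\begin{equation}\label{eq:phi}
\begin{split}
  \phi_f(y):={}&r\Bigl\{\int f\bigl(D_\infty(y,\bx')\bigr)\,d\bx'
  -\int f(D_\infty)\Bigr\}\\
  &+\int f'\bigl(D_\infty(\bx)\bigr)K_\infty(\bx;y)\,d\bx
  -\theta_\infty(y)\int D_\infty f'(D_\infty),
\end{split}
\end{equation}
where $\bx'\in[0,1]^{r-1}$. This is the function of \citet{DM26}, with its
terms regrouped. Because $\int K_\infty(\bx;y)\,d\bx=D_W^{(1)}(y)^r$, we have
$\|\phi_f\|_\infty\lesssim\|f\|_{C^1}$. With $B$ a standard Brownian motion,
set
\[
  G(f):=\sqrt{1-p_\infty}\int_0^1\phi_f\,dB.
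\]
Then $G$ is a centered Gaussian process, linear in $f$, and
\begin{equation}\label{eq:Gbound}
  \E G(f)^2=(1-p_\infty)\int\phi_f^2\lesssim\|f\|_{C^1}^2.
\end{equation}

\begin{theorem}[{\citealp[Theorem~1.8]{DM26}}]\label{thm:main}
Assume {\rm(A1)--(A5)}.
\begin{enumerate}
\item[(i)] If $\alpha_*<\alpha\le1$, the finite-dimensional distributions of
$T_n$ on $C^{1,\alpha}([0,M])$ converge to those of $G$.
\item[(ii)] If $\max\{\alpha_*,1/2\}<\alpha\le1$, then $T_n$ converges weakly
in $\ell^\infty(\cB)$ to a tight version of $G$.
\item[(iii)] If $\liminf_nq_n>0$, the finite-dimensional distributions converge
on all of $C^1([0,M])$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proofs}

A normalized sampled codegree differs from its parent value by about
$\delta_n$. Replacing $f$ by its tangent line at each parent value therefore
changes $T_n(f)$ by about $\sqrt{\lambda_n}\,\delta_n^{1+\alpha}$, uniformly
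over $\cB$ (Lemma~\ref{lem:tangent}). This error vanishes by \eqref{eq:rate},
which accounts for the threshold $\alpha_*$.

The resulting process $\Lambda_n$ is built from weighted counts of vertex
tuples and of stars, and so are the random normalizers.
Lemma~\ref{lem:projection} shows that each such count is a sum of independent
variables up to a negligible error. Lindeberg's theorem then gives
finite-dimensional convergence on all of $C^1$, with no approximation of the
test function (Lemma~\ref{lem:fdd}).

The same lemma gives $\E\Lambda_n(f)^2\lesssim\|f\|_{C^1}^2$, and this is
already enough for tightness. When $f'$ is expanded in cosines, the frequencies
of order $2^j$ contribute at most a constant times $2^{-j\alpha}2^{j/2}$ to
$\E\sup_{\cB}|\Lambda_n|$ (Proposition~\ref{prop:uniform}). This accounts for
the threshold $1/2$.

Two short estimates are adapted from \citet{DM26}, and are proved again below.
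One is the Taylor bound for a single codegree, which they apply in expectation
to control the bias (their Lemma~3.2) and which we apply to the process itself.
The other is the cut-norm step in Lemma~\ref{lem:fdd}, which they use for
rooted biclique densities (their Lemma~2.5).

\subsection{Discussion}

The proof uses sparsity only through \eqref{eq:rate} and its consequence
\eqref{eq:delta}. For a given $\alpha\in(0,1]$, the single condition
$\lambda_n^\alpha q_n^{r(1+\alpha)}\to\infty$ can therefore replace both (A5)
and the requirement $\alpha>\alpha_*$ in parts (i) and (ii). We do not reprove
the other results of \citet{DM26}: the rate of normal approximation for
biclique counts, the verification of the assumptions for graphon models, and
the examples showing that neither threshold can be lowered in general.

\section{Sampled star counts}\label{sec:stars}

From now on (A1)--(A5) are in force, $n$ is large, and we write
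$p,q,\lambda,\delta,N$ without the subscript $n$.

\subsection{Projection onto single vertices}

For $s\in[n]^k$ let $X_s:=X_{s_1}\cdots X_{s_k}$. For $h:[n]^k\to\R$ and
$\psi:[n]\to\R$, define
\[
  U_n(h):=\lambda^{-k}\sum_{s\in[n]^k}h(s)X_s,\qquad
  Z_n(\psi):=\lambda^{-1/2}\sum_{i=1}^n\psi(i)(X_i-p).
\]
Note that $\E Z_n(\psi)^2=(1-p)\int\psi^2$. For $A\subseteq[k]$, let $h_A$ be
the average of $h$ over the coordinates outside $A$, and let
$h^\flat:=\sum_{b=1}^kh_{\{b\}}$, a function on $[n]$.

\begin{lemma}\label{lem:projection}
Let $1\le t\le r$, and let $g:[n]^t\to\R$ vanish outside $[n]_t$. Let $h$ be
either $g$, with $k=t$, or $g(s)K_{W_n}^{(t)}(s;j)$, with $k=t+1$. Then
$\|h^\flat\|_\infty\lesssim\|g\|_\infty$ and
\[
  \E\Bigl|\sqrt\lambda\Bigl(U_n(h)-\int h\Bigr)-Z_n(h^\flat)\Bigr|^2
  \lesssim\frac{\|g\|_\infty^2}{\lambda q}.
\]
In particular, $\E|U_n(h)-\int h|^2\lesssim\|g\|_\infty^2/\lambda$.
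\end{lemma}

\begin{proof}
We first show that, for every nonempty $A\subseteq[k]$,
\begin{equation}\label{eq:marginals}
  \|h_A\|_\infty\lesssim\|g\|_\infty\,q^{1-|A|},\qquad
  \|h_A\|_1\lesssim\|g\|_\infty.
\end{equation}
This is clear for $h=g$, as $q\le1$. So let
$h(s;j)=g(s)\prod_{b\le t}W_n(s_b,j)$. The average of $|h|$ over $j$ is
$|g|D_{W_n}^{(t)}\le M\|g\|_\infty$. This gives the second bound, and also the
first when $k\notin A$. When $k\in A$, bound $|g|$ by $\|g\|_\infty$, and bound
each of the $|A|-1$ factors $W_n(s_b,j)$ with $b\in A$ by $1/q$. Every
remaining factor averages over $s_b$ to $D_{W_n}^{(1)}(j)\le M$. This proves
\eqref{eq:marginals}, and with it the bound on $h^\flat$.

Now write $X_i=p+\xi_i$ and expand the product $X_s$:
\[
  U_n(h)=\int h+\sum_{\emptyset\ne A\subseteq[k]}V_A,\qquad
  V_A:=\lambda^{-|A|}\sum_{u\in[n]^A}h_A(u)\prod_{b\in A}\xi_{u_b}.
\]
Since $W_n(i,i)=0$, the function $h$ vanishes outside $[n]_k$, so only
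injective $u$ contribute to $V_A$. The products belonging to two injective
tuples are orthogonal unless one tuple is a rearrangement of the other. Using
$\E\xi_i^2\le p$, the Cauchy--Schwarz inequality and \eqref{eq:marginals}, we
get
\[
  \E V_A^2\le|A|!\,\lambda^{-|A|}\int h_A^2
  \le|A|!\,\lambda^{-|A|}\|h_A\|_\infty\|h_A\|_1
  \lesssim\|g\|_\infty^2\,\lambda^{-1}(\lambda q)^{1-|A|}.
\]
The terms with $|A|=1$ add up to $\lambda^{-1/2}Z_n(h^\flat)$. As
$\lambda q\ge1$, the last display bounds the others as claimed.
\end{proof}

\subsection{Normalizers and codegrees}

For a possibly random function $u$ on $[n]_r$, write
$\langle u\rangle:=\lambda^{-r}\sum_{s\in[n]_r}u(s)X_s$. Introduce the ratios
\[
  v:=\frac N\lambda,\qquad
  e:=\frac{N^2\tld q_n}{\lambda^2q},\qquad
  m:=\langle1\rangle=\prod_{j=0}^{r-1}\Bigl(v-\frac j\lambda\Bigr),\qquad
  a:=\frac{N\tld q_n^{\,r}}{\lambda q^r},
\]
and the event $\cE_n:=\{|v-1|\le1/2,\ |e-1|\le1/2\}$. On $\cE_n$ we have
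$N\ge r$, $\tld q_n>0$, $a=v^{1-2r}e^r$ and $m\asymp a\asymp1$. For
$s\in[n]_r$ listing the set $S$, put
\[
  \widehat D(s):=\frac{\tld d_S}{\lambda q^r}
  =\frac1\lambda\sum_{j=1}^nK_n(s;j)X_j.
\]
On $\cE_n$, the normalized sampled codegree $\tld d_S/(N\tld q_n^{\,r})$ equals
$\widehat D(s)/a$, and its deviation from the parent value is
\begin{equation}\label{eq:z}
  z:=\frac{\widehat D}{a}-D_n=\frac{(\widehat D-D_n)-(a-1)D_n}{a}.
\end{equation}
Quantities multiplied by $\ind_{\cE_n}$ are understood to vanish outside
$\cE_n$.

\begin{lemma}\label{lem:normalizers}
We have $\bP(\cE_n)\to1$, $m\pto1$, $a\pto1$, and
\[
  \sqrt\lambda\,(a-1)=Z_n(\theta_n)+o_P(1),\qquad
  \E\bigl[\ind_{\cE_n}(a-1)^2\bigr]\lesssim\lambda^{-1},\qquad
  \E\bigl[\ind_{\cE_n}\langle z^2\rangle\bigr]\lesssim\delta^2.
\]
\end{lemma}

\begin{proof}
Observe that $v=U_n(1)$ and $e=U_n(W_n)$. Lemma~\ref{lem:projection} with $t=1$
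and $g=1$ gives $\E(v-1)^2+\E(e-1)^2\lesssim\lambda^{-1}$, and
\[
  \sqrt\lambda\,(v-1)=Z_n(1),\qquad
  \sqrt\lambda\,(e-1)=Z_n\bigl(2D_{W_n}^{(1)}\bigr)+o_P(1).
\]
Hence $\bP(\cE_n)\to1$ and $m\pto1$. The function $v^{1-2r}e^r$ is smooth on
$[1/2,3/2]^2$, with gradient $(1-2r,r)$ at $(1,1)$. Its Lipschitz continuity
and its first-order expansion give the three statements about $a$.

The variable $\widehat D(s)$ has mean $D_n(s)$. It is independent of $X_s$,
because $K_n(s;j)=0$ when $j$ is an entry of $s$. Since $K_n\le q^{-r}$,
\[
  \Var\widehat D(s)\le\frac p{\lambda^2}\sum_jK_n(s;j)^2
  \le\frac{D_n(s)}{\lambda q^r}\le M\delta^2.
\]
Therefore $\E\langle(\widehat D-D_n)^2\rangle\le M\delta^2$. By \eqref{eq:z},
$\langle z^2\rangle\lesssim\langle(\widehat D-D_n)^2\rangle+(a-1)^2$ on
$\cE_n$. The last claim follows, as $\lambda^{-1}\le\delta^2$.
\end{proof}

\section{Convergence of the empirical codegree process}\label{sec:process}

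On $\cE_n$ we have
$T_n(f)=\sqrt\lambda\,m^{-1}\langle f(D_n+z)-\nu_n(f)\rangle$. Replacing $f$ by
its tangent lines leads to the process
\begin{equation}\label{eq:Lambda}
  \Lambda_n(f):=\ind_{\cE_n}\frac{\sqrt\lambda}{m}
  \bigl\langle f(D_n)+f'(D_n)z-\nu_n(f)\bigr\rangle,
  \qquad f\in C^1([0,M]).
\end{equation}
For each outcome of the sampling, $\Lambda_n$ is a continuous linear functional
on $C^1([0,M])$.

\begin{lemma}\label{lem:tangent}
If $\alpha_*<\alpha\le1$, then $\sup_{f\in\cB}|T_n(f)-\Lambda_n(f)|\pto0$. If
$\liminf_nq_n>0$, then $T_n(f)-\Lambda_n(f)\pto0$ for every $f\in C^1([0,M])$.
\end{lemma}

\begin{proof}
Let $\omega_f$ be the modulus of continuity of $f'$ on $[0,M]$. For
$x\in[0,M_0]$ and $w\ge-x$,
\[
  |f(x+w)-f(x)-f'(x)w|\lesssim|w|\,\omega_f(|w|)+\|f'\|_\infty w^2.
\]
If $x+w\le M$, this follows from the mean value theorem. Otherwise $w>M-M_0$,
and the left side is at most $2\|f'\|_\infty w\le2\|f'\|_\infty w^2/(M-M_0)$.
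Since $\omega_f(|w|)\le(1+|w|/\delta)\,\omega_f(\delta)$ and
$|w|\le\delta+w^2/\delta$, the right side is at most
\[
  2\delta\bigl\{\omega_f(\delta)+\delta\|f'\|_\infty\bigr\}
  \bigl(1+w^2/\delta^2\bigr).
\]
Take $x=D_n(s)$ and $w=z(s)$, average over the sampled tuples, and use
$\sqrt\lambda\,\delta=q^{-r/2}$. On $\cE_n$ we obtain, for all $f$ at once,
\[
  |T_n(f)-\Lambda_n(f)|\lesssim
  q^{-r/2}\bigl\{\omega_f(\delta)+\delta\|f'\|_\infty\bigr\}\,\zeta_n,\qquad
  \zeta_n:=\ind_{\cE_n}\bigl(1+\langle z^2\rangle/\delta^2\bigr).
\]
By Lemma~\ref{lem:normalizers}, $\E\zeta_n\lesssim1$ and $\bP(\cE_n)\to1$. For
$f\in\cB$, the factor in front of $\zeta_n$ is at most
\[
  2q^{-r/2}\delta^\alpha=2\bigl(\lambda^\alpha q^{r(1+\alpha)}\bigr)^{-1/2},
\]
which tends to zero by \eqref{eq:rate}. If $\liminf_nq_n>0$, the factor tends
to zero for each $f\in C^1([0,M])$, because $\delta\to0$.
\end{proof}

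\subsection{Finite-dimensional convergence}

\begin{lemma}\label{lem:fdd}
Uniformly over $f\in C^1([0,M])$,
\begin{equation}\label{eq:second}
  \E\Lambda_n(f)^2\lesssim\|f\|_{C^1}^2.
\end{equation}
Moreover, the finite-dimensional distributions of $\Lambda_n$ on $C^1([0,M])$
converge to those of $G$.
\end{lemma}

\begin{proof}
\emph{Second moment.} Set
\[
  u_n:=\iota_n\{f(D_n)-\nu_n(f)\},\qquad g_n:=\iota_nf'(D_n),\qquad
  \kappa_n:=\int g_nD_n.
\]
Since $\langle f'(D_n)\widehat D\rangle=U_n(g_nK_n)$, substituting \eqref{eq:z}
into \eqref{eq:Lambda} gives
\begin{equation}\label{eq:three}
  \Lambda_n(f)=\ind_{\cE_n}\frac{\sqrt\lambda}{m}\Bigl\{U_n(u_n)
  +\frac{U_n(g_nK_n)-U_n(g_nD_n)}{a}-\frac{a-1}{a}\,U_n(g_nD_n)\Bigr\}.
\end{equation}
Lemma~\ref{lem:projection} applies to each of $u_n$, $g_nK_n$ and $g_nD_n$,
with $\|g\|_\infty\lesssim\|f\|_{C^1}$. Their integrals are $0$, $\kappa_n$ and
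$\kappa_n$. On $\cE_n$ we also have $m\asymp a\asymp1$ and
$|U_n(g_nD_n)|\le mM\|f'\|_\infty$. Thus \eqref{eq:second} follows from the
second-moment bounds in Lemmas~\ref{lem:projection} and~\ref{lem:normalizers}.

\medskip\noindent\emph{Linear expansion.} Fix $f$. By the same two lemmas,
$\ind_{\cE_n}$, $m$ and $a$ tend to $1$ in probability,
$U_n(g_nD_n)=\kappa_n+o_P(1)$, and \eqref{eq:three} becomes
\[
  \Lambda_n(f)=Z_n(\phi_n)+o_P(1),\qquad
  \phi_n:=u_n^\flat+(g_nK_n)^\flat-(g_nD_n)^\flat-\kappa_n\theta_n,
\]
where $\|\phi_n\|_\infty\lesssim\|f\|_{C^1}$. Averaging $g_nK_n$ over its last
coordinate gives $g_nD_n$, so the first $r$ terms of $(g_nK_n)^\flat$ cancel
$(g_nD_n)^\flat$. As $u_n$ is symmetric,
\begin{equation}\label{eq:phin}
  \phi_n(y)=r\int u_n(y,\bx')\,d\bx'+\int g_n(\bx)K_n(\bx;y)\,d\bx
  -\kappa_n\theta_n(y).
\end{equation}

\medskip\noindent\emph{The limit.} Both $f$ and $f'$ are bounded and uniformly
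continuous on $[0,M]$, and $\nu_n(f)=\int\iota_nf(D_n)/\int\iota_n$. So
\eqref{eq:L1} gives $\kappa_n\to\int D_\infty f'(D_\infty)$ and
\[
  u_n\to f(D_\infty)-\int f(D_\infty),\qquad
  g_n\to g_\infty:=f'(D_\infty)\qquad\text{in }L^1.
\]
Hence the first and third terms of \eqref{eq:phin} converge in $L^1$ to those
of \eqref{eq:phi}. For the middle terms, write
\[
  g_nK_n-g_\infty K_\infty=g_n(K_n-K_\infty)+(g_n-g_\infty)K_\infty.
\]
By \eqref{eq:cut} and $\int K_\infty(\bx;y)\,dy=D_\infty(\bx)\le M$, their
$L^1$ distance is at most
\[
  4\|f'\|_\infty\|K_n-K_\infty\|_{\square,r}+M\|g_n-g_\infty\|_1
  \longrightarrow0.
\]
Thus $\phi_n\to\phi_f$ in $L^1$, and by boundedness also in $L^2$.

Now $Z_n(\phi_n)$ is a sum of independent centered variables, each bounded by
$\lambda^{-1/2}\|\phi_n\|_\infty\to0$. Its variance $(1-p)\int\phi_n^2$ tends
to $\E G(f)^2$. Therefore $Z_n(\phi_n)\dto G(f)$, by Lindeberg's theorem if the
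limiting variance is positive and by Chebyshev's inequality if it is zero. So
$\Lambda_n(f)\dto G(f)$. Both processes are linear in $f$, and the
Cram\'er--Wold device gives joint convergence.
\end{proof}

\subsection{Tightness}

\begin{proposition}\label{prop:uniform}
If $1/2<\alpha\le1$, then $\Lambda_n$ converges weakly in $\ell^\infty(\cB)$ to
a tight version of $G$.
\end{proposition}

We use the functions $\psi_{-1}:=1$, $\psi_0(x):=x$ and
$\psi_k(x):=\frac M{\pi k}\sin\frac{\pi kx}M$ for $k\ge1$, which all satisfy
$\|\psi_k\|_{C^1}\le1+M$. Let $c_{-1}(f):=f(0)$, and let $c_k(f)$, $k\ge0$, be
the coefficients of the cosine series
$f'\sim\sum_{k\ge0}c_k(f)\cos(\pi kx/M)$ on $[0,M]$. Each $c_k$ is a bounded
function on $\cB$. Put $I_j:=\{2^j,\dots,2^{j+1}-1\}$ for $j\ge0$. The next
lemma is Bernstein's classical estimate.

\begin{lemma}\label{lem:bernstein}
Let $1/2<\alpha\le1$. Uniformly over $f\in\cB$ and $j\ge0$,
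\[
  \sum_{k\in I_j}c_k(f)^2\lesssim4^{-j\alpha},
\]
and $f=\sum_{k\ge-1}c_k(f)\psi_k$ with convergence in $C^1([0,M])$.
\end{lemma}

\begin{proof}
Extend $F(t):=f'(M|t|/\pi)$ from $[-\pi,\pi]$ with period $2\pi$. Then $F$ has
Fourier series $\sum_{k\ge0}c_k(f)\cos kt$, and
$|F(t)-F(t')|\lesssim|t-t'|^\alpha$. For $\tau>0$, Parseval's identity gives
\[
  4\sum_{k\ge1}c_k(f)^2\sin^2(k\tau)
  =\frac1\pi\int_{-\pi}^{\pi}|F(t+\tau)-F(t-\tau)|^2\,dt\lesssim\tau^{2\alpha}.
\]
Take $\tau=2^{-j}$. For $k\in I_j$ we have $1\le k\tau<2$, so
$\sin(k\tau)\ge\sin1$, and the bound follows. By Cauchy--Schwarz,
$\sum_{k\ge1}|c_k(f)|\lesssim\sum_j2^{-j(\alpha-1/2)}<\infty$. The cosine
series therefore converges uniformly, necessarily to the continuous function
$f'$. Integrating it gives the expansion of $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
Let $L$ stand for either $\Lambda_n$ or $G$, and define
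$L^J(f):=\sum_{-1\le k<2^J}c_k(f)L(\psi_k)$. Lemma~\ref{lem:bernstein} and
Cauchy--Schwarz give
\[
  \sup_{f\in\cB}\sum_{k\ge2^J}|c_k(f)L(\psi_k)|\lesssim
  R_J:=\sum_{j\ge J}2^{-j\alpha}\Bigl(\sum_{k\in I_j}L(\psi_k)^2\Bigr)^{1/2}.
\]
By \eqref{eq:second} and \eqref{eq:Gbound}, $\E L(\psi_k)^2\lesssim1$. Hence,
uniformly in $n$,
\begin{equation}\label{eq:tail}
  \E R_J\lesssim\sum_{j\ge J}2^{-j\alpha}2^{j/2}\lesssim2^{-J(\alpha-1/2)}.
\end{equation}
So $L^J$ converges almost surely in $\ell^\infty(\cB)$ as $J\to\infty$, and its
distance from the limit is at most a constant times $R_J$.

For $L=\Lambda_n$ the limit is $\Lambda_n$, by Lemma~\ref{lem:bernstein} and
the continuity of $\Lambda_n$ on $C^1([0,M])$. For $L=G$ the limit is a version
of $G$, since $G^J(f)\to G(f)$ in $L^2$ for each $f\in\cB$, by
Lemma~\ref{lem:bernstein} and \eqref{eq:Gbound}. This version is a Borel random
element of the separable Banach space generated by the $c_k$, so it is tight.
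We denote it by $G$ as well.

For fixed $J$, the process $L^J$ is a continuous linear image in
$\ell^\infty(\cB)$ of the finite vector $(L(\psi_k))_{-1\le k<2^J}$. Thus
$\Lambda_n^J\dto G^J$ by Lemma~\ref{lem:fdd}. If $H:\ell^\infty(\cB)\to\R$ is
bounded and $1$-Lipschitz, this and \eqref{eq:tail} yield
\[
  \limsup_{n\to\infty}|\E H(\Lambda_n)-\E H(G)|\lesssim2^{-J(\alpha-1/2)}.
\]
Letting $J\to\infty$ gives $\E H(\Lambda_n)\to\E H(G)$ for all such $H$, which
is weak convergence by the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $T_n$ and $\Lambda_n$ take finitely many values, so no measurability
question arises. Every $f\in C^{1,\alpha}([0,M])$ is a multiple of an element
of $\cB$. Parts (i) and (iii) therefore follow from Lemmas~\ref{lem:tangent}
and~\ref{lem:fdd} by Slutsky's lemma. Part (ii) follows in the same way from
Lemma~\ref{lem:tangent} and Proposition~\ref{prop:uniform}.
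\end{proof}

\begin{thebibliography}{99}

\bibitem[Bhattacharya et~al.(2022)]{BDM22}
Bhattacharya, B.~B., Das, S. and Mukherjee, S. (2022).
Motif estimation via subgraph sampling: The fourth-moment phenomenon.
\emph{Ann. Statist.} \textbf{50} 987--1011.

\bibitem[Daniel and Mukherjee(2026)]{DM26}
Daniel, V. and Mukherjee, S. (2026).
Distributional limits of empirical codegree processes in sampled networks.
arXiv:2611.12853.

\bibitem[Delmas et~al.(2021)]{DDS21}
Delmas, J.-F., Dhersin, J.-S. and Sciauveau, M. (2021).
Asymptotic for the cumulative distribution function of the degrees and
homomorphism densities for random graphs sampled from a graphon.
\emph{Random Structures Algorithms} \textbf{58} 94--149.

\bibitem[Frank(1980)]{Frank80}
Frank, O. (1980).
Estimation of the number of vertices of different degrees in a graph.
\emph{J. Statist. Plann. Inference} \textbf{4} 45--50.

\bibitem[H\'ajek(1968)]{Hajek68}
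H\'ajek, J. (1968).
Asymptotic normality of simple linear rank statistics under alternatives.
\emph{Ann. Math. Statist.} \textbf{39} 325--346.

\bibitem[Hoeffding(1948)]{Hoeffding48}
Hoeffding, W. (1948).
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.} \textbf{19} 293--325.

\bibitem[Janson(2026)]{Janson26}
Janson, S. (2026).
Uncovering a graph.
\emph{Probab. Theory Related Fields} \textbf{195} 689--740.

\bibitem[Katznelson(2004)]{Katznelson04}
Katznelson, Y. (2004).
\emph{An Introduction to Harmonic Analysis}, 3rd ed.
Cambridge University Press.

\bibitem[Lunde and Lahiri(2026)]{LL26}
Lunde, R. and Lahiri, S.~N. (2026).
Uniform central limit theorems for degree distributions of sparse graphon
models. arXiv:2611.06892.

\bibitem[Marcus(1985)]{Marcus85}
Marcus, D.~J. (1985).
Relationships between Donsker classes and Sobolev spaces.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{69} 323--330.

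\bibitem[Shcherbina(2011)]{Shcherbina11}
Shcherbina, M. (2011).
Central limit theorem for linear eigenvalue statistics of the Wigner and sample
covariance random matrices. arXiv:1101.3249.

\bibitem[Zhang et~al.(2015)]{ZKS15}
Zhang, Y., Kolaczyk, E.~D. and Spencer, B.~D. (2015).
Estimating network degree distributions under sampling: An inverse problem,
with applications to monitoring social media networks.
\emph{Ann. Appl. Stat.} \textbf{9} 166--199.

\end{thebibliography}

\end{document}
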